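\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}

\title{Minimax Sample Complexity of Conditional Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of samples needed to solve the conditional stochastic optimization (CSO) problem $\min_{x\in\X}\E_\xi f_\xi(\E_{\eta|\xi}[g_\eta(x,\xi)])$ to accuracy $\eps$ in dimension $d$, without convexity. For sample average approximation, Hu, Chen and He obtained $\tilde O(d/\eps^4)$ in the Lipschitz case, $\tilde O(d/\eps^3)$ for smooth outer functions, and $O(1/\eps^2)$ when all empirical objectives also have quadratic growth. We show that the minimax complexity over all adaptive algorithms is $\Theta(d\eps^{-2}\log^3(1/\eps))$ in the Lipschitz case, $\Theta(d\eps^{-2})$ in the smooth case, and $\Theta(d\eps^{-1}\log^2(1/\eps))$ in the smooth case with quadratic growth of the true objective alone. We also find the exact dependence on the confidence level and on the exponent of a H\"olderian error bound. Under the empirical error bound of Hu, Chen and He, we find the optimal dimension-free rate for every exponent. For independent $\xi$ and $\eta$, smoothness and quadratic growth give $\Theta(d/\eps)$.
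\end{abstract}

\section{Introduction}

A classical stochastic optimization problem with a Lipschitz cost in dimension $d$ can be solved to accuracy $\eps$ from $O(d/\eps^2)$ samples. This paper asks how much more is needed when the cost itself contains a conditional expectation. The problem is \emph{conditional stochastic optimization} (CSO):
\begin{equation}\label{eq:cso}
\min_{x\in\X}\;F(x):=\E_\xi\Big[f_\xi\big(\E_{\eta|\xi}[g_\eta(x,\xi)]\big)\Big],
\end{equation}
where $\X\subset\R^d$, $g_\eta(\cdot,\xi):\X\to\R^k$ and $f_\xi:\R^k\to\R$. The distributions $\PP(\xi)$ and $\PP(\eta|\xi)$ are accessible only through samples.

Hu, Chen and He \cite{HCH} analyzed the sample average approximation (SAA)
\begin{equation}\label{eq:saa}
\min_{x\in\X}\;\hat F_{nm}(x):=\frac1n\sum_{i=1}^n f_{\xi_i}\Big(\frac1m\sum_{j=1}^m g_{\eta_{ij}}(x,\xi_i)\Big),\qquad \eta_{ij}\sim\PP(\eta|\xi_i).
\end{equation}
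They showed that $\tilde O(d/\eps^4)$ samples suffice, and $\tilde O(d/\eps^3)$ if $f_\xi$ is smooth. If every $\hat F_{nm}$ has a unique minimizer and satisfies a H\"olderian error bound with exponent $1+\delta$, their bounds become $O(\eps^{-\delta-2})$ and $O(\eps^{-\delta-1})$. We study the best that any algorithm can do in these settings, when it may choose adaptively where to take each sample.

\subsection{Motivating Applications}
The applications described in \cite{HCH} include robust supervised learning, policy evaluation and uplift modeling. Logistic and squared losses give smooth outer functions, while the absolute loss does not. In such problems one must divide a budget between new scenarios $\xi$ and further observations of old ones. Our lower bounds cover every rule for making this choice.

\subsection{Related Work}
Multilevel Monte Carlo (MLMC) with antithetic differences is a standard way to estimate nested expectations \cite{BHR,Giles}, and it is the estimator we use. Sinha and Chakrabarty \cite{SC} combined MLMC with SAA. They obtained $O(d\eps^{-2}\log(1/\eps))$ when the level variances decay faster than the costs grow.

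The closest work is that of \c{S}en, Hu and Kuhn \cite{SHK}, who allow any number of nests. For \eqref{eq:cso} they estimate $F(x)$ with root mean squared error $\eps$ from $O(\eps^{-2}\log^2(1/\eps))$ samples in the Lipschitz case and $O(\eps^{-2})$ in the smooth case. For uniform accuracy over $\X$, under a sub-Gaussianity assumption, they state the bounds $O(\eps^{-2}\log^2(1/\eps))$ and $O(\eps^{-2}\log(1/\eps))$. Theorem~\ref{thm:general} removes the logarithm from the second of these. It also shows that the first cannot hold uniformly over the class of Assumption~\ref{as:basic}, where a third logarithm is necessary. Given these works, our Lipschitz upper bound is routine, and the contribution in that case is the lower bound.

Lower bounds for CSO were proved in \cite{HZCH} for a biased gradient oracle with a fixed inner batch size. They do not restrict algorithms that have the samples themselves. Indeed, under smoothness assumptions, MLMC gradient methods \cite{HCH21,HWCH} go below them and attain $\tilde O(1/\eps)$ for strongly convex problems.

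Our lower bounds use three known ideas: packing and testing arguments \cite{ABRW}, priors with matching moments \cite{LNS,CL}, and trees of balls with random signs that are biased along a path \cite{KSU}. Adaptive estimation of functionals of a population of means was studied in \cite{WBHJT}. To our knowledge, the multiscale information inequality of Lemma~\ref{lm:info} and the construction of Lemma~\ref{lm:gate} are new.

\subsection{Contributions}
Write $\Lambda=\log(1/\eps)$. Table~\ref{tab} gives the results at a fixed confidence level.
\begin{enumerate}
\item[(a)] We determine the minimax sample complexity of Lipschitz CSO and smooth CSO up to absolute constants, jointly in dimension, accuracy and confidence. The smooth case has the complexity of classical stochastic optimization. The Lipschitz case is harder by exactly a factor $\Lambda^3$ at fixed confidence.
\item[(b)] We do the same under an error bound on $F$ alone, for every $\delta>0$. This hypothesis is weaker than that of \cite[Theorem~4.2]{HCH}. With smoothness and quadratic growth, the complexity is $d\Lambda^2/\eps$, compared with $1/\eps^2$ there.
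\item[(c)] Under the hypotheses of \cite[Theorem~4.2]{HCH}, we show that two samples suffice if $\delta<1$. If $\delta\ge1$, no algorithm improves the exponents of that theorem uniformly in $d$. In particular, the dimension-free $\tilde O(1/\eps)$ rate for strongly convex problems does not extend to quadratic growth.
\item[(d)] For independent $\xi$ and $\eta$, we show that smoothness and an error bound give a rate faster than $\eps^{-2}$, and that this rate is optimal. Conditions of this kind were asked for in \cite[Section~5]{HCH}.
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Sample complexity of CSO. (P) is the error bound on $F$, and (E) is the error bound on all empirical objectives. Quadratic growth is $\delta=1$.}\label{tab}
\begin{tabular}{llll}
\toprule
$f_\xi$ & Further assumptions & Bound in \cite{HCH} & Minimax order\\
\midrule
Lipschitz & none, or (P) with $\delta>0$ & $\tilde O(d/\eps^4)$ & $d\Lambda^3/\eps^2$\\
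Smooth & none & $\tilde O(d/\eps^3)$ & $d/\eps^2$\\
Smooth & (P), $\delta>0$ & $\tilde O(d/\eps^3)$ & $d\Lambda^2/\eps^{2\delta/(1+\delta)}$\\
Smooth & (E), $\delta=1$, $d$ fixed & $O(1/\eps^2)$ & $\Lambda^2/\eps$\\
Either & (E), $\delta<1$ & $O(\eps^{-\delta-2})$, $O(\eps^{-\delta-1})$ & at most $2$\\
Lipschitz & (E), $\delta\ge1$, $d$ unrestricted & $O(\eps^{-\delta-2})$ & $\eps^{-\delta-2}$\\
Smooth & (E), $\delta\ge1$, $d$ unrestricted & $O(\eps^{-\delta-1})$ & $\eps^{-\delta-1}$\\
Smooth & (P), $\delta=1$, $\xi$ and $\eta$ independent & $\tilde O(d/\eps^2)$ & $d/\eps$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Paper Organization}
Section~\ref{sec:pre} lists the tools. Section~\ref{sec:est} states the assumptions and analyzes the multilevel estimator. Section~\ref{sec:main} contains the main theorems, and Section~\ref{sec:ind} treats independent $\xi$ and $\eta$. Two longer proofs are in the appendices.

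\section{Preliminaries}\label{sec:pre}

The norm $\|\cdot\|$ is Euclidean. A point $x\in\X$ is $\eps$-optimal if $F(x)-\min_\X F\le\eps$. The failure probability is $\alpha\in(0,1/8]$, and
\[
\Lambda=\log(1/\eps),\qquad \nu=\log(1/\alpha).
\]
Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend at most on the parameters $\mu,\delta$ defined next. We always assume that $\eps$ is smaller than such a constant. No constant depends on $d$, $k$ or $\alpha$.

\begin{defn}
Let $\mu>0$ and $\delta\ge0$. A function $h:\X\to\R$ has \emph{$(\mu,\delta)$-growth} if there is $x_h\in\X$ such that $h(x)-h(x_h)\ge\mu\|x-x_h\|^{1+\delta}$ for all $x\in\X$.
\end{defn}

This is the H\"olderian error bound together with uniqueness of the minimizer. For continuous functions on a compact set it is preserved under uniform limits.

We write $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ for the sub-Gaussian and sub-exponential norms. Centering increases them by at most a constant factor. The next lemma collects the inequalities of Hoeffding, Bernstein, McDiarmid and Dudley; see \cite[Sections 2.6, 2.8, 8.1]{Ver} and \cite{McD}.

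\begin{lm}\label{lm:conc}
Let $s\ge1$.
\begin{enumerate}
\item[(i)] Independent centered $Y_1,\dots,Y_n$ satisfy $\|\sum Y_i\|_{\psi_2}^2\le C\sum\|Y_i\|_{\psi_2}^2$. If $\|Y_i\|_{\psi_1}\le b$, then $|n^{-1}\sum Y_i|\le Cb(\sqrt{s/n}+s/n)$ with probability at least $1-e^{-s}$.
\item[(ii)] If $Y$ is a function of independent variables, and changing the $i$th variable changes $Y$ by at most $c_i$, then $\|Y-\E Y\|_{\psi_2}^2\le C\sum c_i^2$. In particular, the distance between the average of $m$ i.i.d.\ vectors in a Euclidean unit ball and its mean has $\psi_2$-norm at most $C/\sqrt m$.
\item[(iii)] Let $Z$ be a continuous process on a subset of a ball of radius $r$ in $\R^d$, with $\|Z(x)-Z(y)\|_{\psi_2}\le b\|x-y\|$. Then $\sup_{x,y}|Z(x)-Z(y)|\le Cbr\sqrt{d+s}$ with probability at least $1-e^{-s}$.
\end{enumerate}
\end{lm}

Let $D(P,Q)=\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P)$. We use the following form of Fano's inequality.

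\begin{lm}\label{lm:test}
Let $P_0$ and $(P_u)_{u\in V}$ be probability measures, with $2\le|V|<\infty$. If there are disjoint events $A_u$ with $P_u(A_u)\ge1-2\alpha$, then $\max_uD(P_u,P_0)\ge c(\log|V|+\nu)$.
\end{lm}
\begin{proof}
Choose $u$ with $q:=P_0(A_u)\le1/|V|$, and put $q'=P_u(A_u)\ge3/4$. By data processing,
\[
D(P_u,P_0)\ge(q'-q)\log\frac{q'(1-q)}{q(1-q')}\ge\frac14\log\frac{3|V|}{16\alpha}.
\]
The claim follows because $|V|/\alpha\ge16$.
\end{proof}

By the Gilbert--Varshamov bound, for each $N\ge1$ there is a code $\mathcal C_N\subset\{\pm1\}^N$ with at least $e^{N/8}$ words, any two of which differ in at least $N/4$ coordinates. Put $U=\mathcal C_d/\sqrt d$. This is a set of at least $\max\{2,e^{d/8}\}$ unit vectors with pairwise distances at least $1$. Finally, $\kappa:\R\to\R$ is a fixed smooth, compactly supported function with $\kappa(y)=y$ on $[-1,1]$.

\section{Error of the Multilevel SAA Estimator}\label{sec:est}

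\subsection{Problem Formulation and Assumptions}

\begin{assume}\label{as:basic}
The set $\X$ is a compact subset of the unit ball of $\R^d$. The functions $f$ and $g$ are jointly measurable. For all $\xi$ and $\eta$, the functions $f_\xi$ and $g_\eta(\cdot,\xi)$ are $1$-Lipschitz and bounded in norm by $1$.
\end{assume}

This is \cite[Assumption~3.1]{HCH} with normalized constants. It defines the \emph{Lipschitz class}. The \emph{smooth class} consists of the problems in which $\nabla f_\xi$ is also $1$-Lipschitz. We consider two error bound conditions:
\begin{enumerate}
\item[(P)] $F$ has $(\mu,\delta)$-growth.
\item[(E)] For all $n,m\ge1$, the function $\hat F_{nm}$ in \eqref{eq:saa} has $(\mu,\delta)$-growth almost surely.
\end{enumerate}
Condition (E) is \cite[Assumptions 4.1 and 4.2]{HCH}. It implies (P): the $1$-Lipschitz functions $\hat F_{nn}$ converge to $F$ in probability at each point, and hence uniformly in probability.

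If the bounds and Lipschitz constants are at most $B_0\ge1$, then $g/B_0$ and $B_0^{-3}f(B_0\,\cdot)$ are normalized. This multiplies all true and empirical objectives by $c_0=B_0^{-3}$. We describe each hard instance before this normalization. In each of them $c_0$ is an absolute constant.

An \emph{algorithm} knows $\X$, $f$ and $g$, and may be randomized. At each step it draws either a sample from $\PP(\xi)$, or a sample from $\PP(\eta|\xi)$ at any $\xi$ of its choice. Its choices may depend on all earlier observations. For a class of problems in dimension $d$, the \emph{minimax sample complexity} $T^*$ is the least $T$ with the following property. For every $(\X,f,g)$, some algorithm with at most $T$ steps returns an $\eps$-optimal point with probability at least $1-\alpha$, for all distributions that put the problem in the class.

\subsection{Bias and Fluctuations of the Multilevel Objective}

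Let $F_m=\E\hat F_{1m}$ and $\Delta_0(x)=f_\xi(g_\eta(x,\xi))$. For $l\ge1$, draw $\xi$ and $2^l$ conditional samples. Let $G'(x)$ and $G''(x)$ be the averages of $g_\eta(x,\xi)$ over the two halves of these samples, and put
\[
\Delta_l(x)=f_\xi\Big(\frac{G'(x)+G''(x)}2\Big)-\frac{f_\xi(G'(x))+f_\xi(G''(x))}2 .
\]
Then $\E\Delta_l=F_{2^l}-F_{2^{l-1}}$. With independent copies $\Delta_{l,i}$, the multilevel SAA minimizes
\begin{equation}\label{eq:ml}
\hat F(x)=\sum_{l=0}^L\frac1{n_l}\sum_{i=1}^{n_l}\Delta_{l,i}(x).
\end{equation}
This function has mean $F_{2^L}$ and uses at most $2\sum_ln_l2^l$ samples.

\begin{lm}\label{lm:level}
In the Lipschitz class, $\|\Delta_l(x)\|_{\psi_2}\le C2^{-l/2}$ and $|F-F_{2^L}|\le C2^{-L/2}$. In the smooth class, moreover,
\[
\|\Delta_l(x)\|_{\psi_1}\le C2^{-l},\qquad
\|\Delta_l(x)-\Delta_l(y)\|_{\psi_2}\le C2^{-l/2}\|x-y\|,
\]
and $F-F_{2^L}$ is bounded by $C2^{-L}$ and is $C2^{-L/2}$-Lipschitz.
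\end{lm}
\begin{proof}
The bounds on $\Delta_0$ are immediate. For $l\ge1$, let $M=(G'+G'')/2$ and $W=(G'-G'')/2$. Both are $1$-Lipschitz in $x$. By Lemma~\ref{lm:conc}(ii), applied given $\xi$, the variable $\|W(x)\|$ has $\psi_2$-norm at most $C2^{-l/2}$. Now $\Delta_l=\Psi(M,W)$, where
\[
\Psi(M,W)=f_\xi(M)-\tfrac12f_\xi(M+W)-\tfrac12f_\xi(M-W).
\]
We always have $|\Psi|\le\|W\|$. In the smooth class, $|\Psi|\le\|W\|^2/2$, and both partial gradients of $\Psi$ have norm at most $\|W\|$. Integrating along a segment in $\R^{2k}$ gives
\[
|\Delta_l(x)-\Delta_l(y)|\le2\max\{\|W(x)\|,\|W(y)\|\}\,\|x-y\|.
\]
This proves the bounds on $\Delta_l$. The others follow by summing $F-F_{2^L}=\sum_{l>L}\E\Delta_l$.
\end{proof}

\section{Minimax Sample Complexity of CSO}\label{sec:main}

\subsection{General Lipschitz Continuous Functions}

\begin{thm}\label{thm:general}
For every $d\ge1$,
\[
T^*\asymp\frac{(d\Lambda+\nu)\Lambda^2}{\eps^2}\quad\text{in the Lipschitz class},\qquad
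T^*\asymp\frac{d+\nu}{\eps^2}\quad\text{in the smooth class}.
\]
With these numbers of samples, \eqref{eq:ml} satisfies $\sup_\X|\hat F-F|\le\eps/2$ with probability at least $1-\alpha$, so its minimizers are $\eps$-optimal.
\end{thm}

\begin{proof}[Proof of the upper bounds]
In the Lipschitz class, choose $2^L\asymp\eps^{-2}$ so that the bias is at most $\eps/4$, and let $n_l=\lceil N2^{-l}\rceil$. By Lemmas~\ref{lm:conc}(i) and~\ref{lm:level}, the process $Z=\hat F-\E\hat F$ satisfies $\|Z(x)\|_{\psi_2}^2\le CL/N$. It is $CL$-Lipschitz. A net of $\X$ with radius $c\eps/L$ has at most $e^{Cd\Lambda}$ points. A union bound therefore gives $\sup|Z|\le\eps/4$ with probability at least $1-\alpha$ when $N=CL(d\Lambda+\nu)/\eps^2$. The number of samples is $O(LN+2^L)$, as required.

In the smooth class, choose $2^L\asymp\eps^{-1}$ so that the bias is at most $\eps/4$. Let $n_l=\lceil N2^{-3l/2}\rceil$ with $N=C(d+\nu)4^L$. Let $Z_l$ be the centered average at level $l$, and put $s_l=(l+1)(d+\nu)$. Note that $s_l\lesssim n_l$. Take a net of radius $2^{-l/2}$, which has at most $e^{Cd(l+1)}$ points. Apply Bernstein's inequality at each net point and Dudley's inequality on the ball around it, both with $s=Cs_l$. With probability at least $1-2^{-l-1}\alpha$,
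\[
\sup_\X|Z_l|\lesssim2^{-l}\sqrt{s_l/n_l}\le2^{-l/4}\sqrt{(l+1)(d+\nu)/N}.
\]
These bounds sum to at most $\eps/4$ when the constant in $N$ is large. The number of samples is $O(N+2^L)$.
\end{proof}

For the lower bound, we hide information in the base-$4$ digits of the conditional means. Let $\xi$ be uniform on a known finite set, and let $I$ be a finite set of positive integers, called levels. Given \emph{biases} $a=(a_{\xi j})$, draw independent digits $w_{\xi j}\in\{-1,0,1\}$, $j\in I$, with
\[
\PP(w_{\xi j}=0)=\frac{1+a_{\xi j}}2,\qquad \PP(w_{\xi j}=1)=\PP(w_{\xi j}=-1)=\frac{1-a_{\xi j}}4.
\]
The digits are drawn once, before the algorithm starts. They define a CSO instance through
\begin{equation}\label{eq:prior}
\eta\,|\,\xi\sim\mathcal N(\theta(w_\xi),1),\qquad \theta(w)=\sum_{j\in I}4^{-j}w_j .
\end{equation}
Put $\chi(w)=1-2w^2\in\{\pm1\}$. Then $\E\chi(w_{\xi j})=a_{\xi j}$, while $\E w_{\xi j}=0$ for every bias. Let $P_a$ be the law of an algorithm's transcript, averaged over the digits, and let $P_0$ be this law for zero biases.

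\begin{lm}[Information inequality]\label{lm:info}
Suppose that $|a_{\xi j}|\le\beta4^j\le1/2$ for all $\xi$ and $j\in I$. Then every algorithm with at most $T$ steps satisfies $D(P_a,P_0)\le C\beta^2T$, where $C$ is absolute.
\end{lm}

The proof is in Appendix~\ref{app:info}. The point is that the bound does not grow with $|I|$, although each level can shift the objective by $\beta$.

To keep $g$ bounded we use $\sin\eta$. Its conditional mean is $y(w_\xi)$, where $y(w)=e^{-1/2}\sin\theta(w)$. If $w$ and $w'$ first differ at level $j$, then $|\theta(w)-\theta(w')|\ge4^{-j}/3$. Since $|\theta|\le1/3$ and $e^{-1/2}\cos(1/3)>1/2$, it follows that
\begin{equation}\label{eq:sep}
|y(w)-y(w')|\ge4^{-j}/6 .
\end{equation}

\begin{proof}[Proof of the lower bound in the Lipschitz class]
We prove the bound within the subclass (P), for arbitrary fixed $\mu,\delta>0$. Put
\[
J=\lfloor\log_4(1/\eps)\rfloor,\quad K=2\Big\lfloor\frac{\delta J}{4(1+\delta)}\Big\rfloor,\quad I=\{J-K+1,\dots,J\},\quad\beta=\frac{4\eps}{c_0K}.
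\]
Then $K\asymp\Lambda$, and $\beta4^J\le1/2$ for small $\eps$.

\emph{The instance.} For a word $v\in U^I$, let $x_v=\sum_{j\in I}4^{-j}v_j$, and let $\X$ be the set of these points. If $v$ and $v'$ first differ at level $j$, then $\|x_v-x_{v'}\|\ge4^{-j}/3$. Let $\xi=(i,s)$ be uniform, where $i\in\{1,\dots,R\}$ and $s$ assigns a sign to every nonempty prefix of a word. Define
\[
g_\eta(x_v,\xi)=\Big(\sum_{j\in I}4^{-j}s(v_{\le j}),\ \sin\eta\Big).
\]
This function is $8$-Lipschitz on $\X$. For $\sigma\in\{\pm1\}^I$ and $w\in\{-1,0,1\}^I$, define
\[
f\Big(\sum_{j\in I}4^{-j}\sigma_j,\ y(w)\Big)=-\sum_{j\in I}4^{-j}\sigma_j\chi(w_j).
\]
If two pairs $(\sigma,w)$ first differ at level $j$, the arguments are at least $4^{-j}/6$ apart, and the values differ by at most $\frac83 4^{-j}$. So $f$ is $16$-Lipschitz on this finite set. Extend it to $\R^2$ with the same Lipschitz constant, and truncate it to $[-1,1]$.

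\emph{The hypotheses.} For $u\in U^I$, use \eqref{eq:prior} with $a_{\xi j}=\beta4^js(u_{\le j})$. Let $|u\wedge v|$ be the length of the longest common prefix of $u$ and $v$. The mean of $F(x_v)$ over the digits is
\[
-\beta\sum_{j\in I}\E[s(u_{\le j})s(v_{\le j})]=-\beta\,|u\wedge v|.
\]
Each $F(x_v)$ is an average of at least $R$ independent bounded terms. Choose $R$ so large that, under each hypothesis, all these values are within $\beta/4$ of their means with probability at least $1-\alpha$. On that event,
\begin{equation}\label{eq:gap}
c_0\big(F(x_v)-F(x_u)\big)\ge\frac{c_0\beta}2\big(K-|u\wedge v|\big)=\frac{2\eps}K\big(K-|u\wedge v|\big).
\end{equation}
Also,
\[
(\operatorname{diam}\X)^{1+\delta}\le4^{-(J-K)(1+\delta)}\le(4\eps)^{1+\delta/2}=o(\eps/K).
\]
So, on that event, the normalized problem satisfies (P) when $\eps$ is small.

\emph{Testing.} By \eqref{eq:gap}, an $\eps$-optimal point of the normalized problem determines the first $K/2$ letters of $u$. Let $V$ contain one word for each prefix of that length, so that $\log|V|\ge Kd/16$. A valid algorithm identifies $u\in V$ with probability at least $1-2\alpha$. Lemmas~\ref{lm:test} and~\ref{lm:info} give $\beta^2T\gtrsim Kd+\nu$, which is the claim.
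\end{proof}

\begin{proof}[Proof of the lower bound in the smooth class]
This is the classical argument. We include a radius $r\le1$ for later use. Let $\X=rU$, let $\eta$ be constant, and let $\xi=(s(v))_{v\in U}$ consist of independent signs. Put $g(rv,\xi)=rs(v)$ and $f=\kappa$. Under hypothesis $u$, let $\E s(u)=-2\eps/(c_0r)$, and let the other signs have mean zero. Under $P_0$, all signs have mean zero.

After normalization, $ru$ is the only $\eps$-optimal point, and every other point has gap $2\eps$. When $\eps/r$ is small, the chain rule gives $D(P_u,P_0)\lesssim T\eps^2/r^2$. By Lemma~\ref{lm:test},
\begin{equation}\label{eq:classical}
T\gtrsim(d+\nu)r^2/\eps^2 .
\end{equation}
Take $r=1$.
\end{proof}

\begin{remark}
Take $I=\{1,\dots,J\}$ with $J$ as above, $g=\sin\eta$, $f(y(w))=\sum_j4^{-j}\chi(w_j)$, and the two hypotheses $a_{\xi j}=\pm\beta4^j$ with $\beta=C\eps/J$. The nested expectation then concentrates at $\pm C\eps$. The same two lemmas show that estimating it to accuracy $\eps$ requires $\Omega(\nu\Lambda^2/\eps^2)$ samples. Thus the familiar MLMC cost for Lipschitz nested expectations is optimal.
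\end{remark}

\subsection{Error Bound Conditions}

\begin{thm}[Error bound on the true objective]\label{thm:P}
Assume \textup{(P)} with $\delta>0$. For every $d\ge1$,
\[
T^*\asymp\frac{(d\Lambda+\nu)\Lambda^2}{\eps^2}\quad\text{in the Lipschitz class},\qquad
T^*\asymp\frac{(d+\nu)\Lambda^2}{\eps^{2\delta/(1+\delta)}}\quad\text{in the smooth class}.
\]
Both rates are attained by minimizing \eqref{eq:ml}.
\end{thm}

The Lipschitz case was proved with Theorem~\ref{thm:general}. For the smooth case we use the usual peeling argument for M-estimators \cite[Section~3.2]{VW}.

\begin{lm}\label{lm:local}
Assume \textup{(P)} with $\delta>0$. Let $G$ be a random continuous function such that $\E G-F$ is $b'$-Lipschitz and $Z=G-\E G$ satisfies $\|Z(x)-Z(y)\|_{\psi_2}\le b\|x-y\|$. If
\[
b'+b\sqrt{d+\nu}\le c_1\eps^{\delta/(1+\delta)}
\]
for a small enough $c_1=c_1(\mu,\delta)$, then with probability at least $1-\alpha$ every minimizer of $G$ is $\eps$-optimal.
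\end{lm}
\begin{proof}
Let $x^*$ minimize $F$. For $j\ge0$, the set $\X_j=\{x:2^j\eps<F(x)-F(x^*)\le2^{j+1}\eps\}$ lies within distance $r_j=(2^{j+1}\eps/\mu)^{1/(1+\delta)}$ of $x^*$. By Lemma~\ref{lm:conc}(iii), with probability at least $1-\alpha e^{-j-1}$, all $x\in\X_j$ satisfy
\[
|(G-F)(x)-(G-F)(x^*)|\le Cr_j\big(b'+b\sqrt{d+\nu+j+1}\big)\le Cc_1\eps\,2^{j/(1+\delta)}\sqrt{j+1}.
\]
For small $c_1$ this is at most $2^j\eps$ for every $j$. Then $G(x)>G(x^*)$ on every $\X_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P} in the smooth class]
\emph{Upper bound.} Take $G=\hat F$ with $n_l=\lceil N2^{-l}\rceil$. Lemmas~\ref{lm:conc}(i) and~\ref{lm:level} give $b'\le C2^{-L/2}$ and $b^2\le C(L+1)/N$. Lemma~\ref{lm:local} applies with $2^L\asymp\eps^{-2\delta/(1+\delta)}$ and $N\asymp L(d+\nu)2^L$. The number of samples is $O(LN)$.

\emph{Lower bound.} Put
\[
r=\tfrac12(\eps/\mu)^{1/(1+\delta)},\quad J=\Big\lfloor\frac{\min\{1,\delta\}}{2(1+\delta)}\log_4\frac1\eps\Big\rfloor,\quad I=\{1,\dots,J\},\quad\beta=\frac{4\eps}{c_0rJ}.
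\]
For small $\eps$ we have $\beta4^J\le1/2$ and $r\le4^{-J}/24$. For each digit word $w$, define
\begin{equation}\label{eq:phi}
\varphi(t)=\sum_{j=1}^J4^{-j}\chi(w_j)\qquad\text{when }|t-y(w)|\le r .
\end{equation}
By \eqref{eq:sep}, the intervals of two words that first differ at level $j$ are at least $4^{-j}/12$ apart. Linear interpolation therefore extends $\varphi$ to a $32$-Lipschitz function that is bounded by $1$ and vanishes outside $[-1,1]$. Let $\Phi(t)=\int_0^t\varphi$.

Take $\X=rU$, and let $\xi=(i,s)$ be uniform on $\{1,\dots,R\}\times\{\pm1\}^U$. Set $f=\Phi$ and $g_\eta(rv,\xi)=\sin\eta-rs(v)$. Since $\Phi$ is affine on each interval in \eqref{eq:phi},
\[
F(rv)=\E_\xi\Phi(y(w_\xi))-r\,\E_\xi\big[s(v)\varphi(y(w_\xi))\big].
\]
The first term does not depend on $v$. Under hypothesis $u\in U$, use the biases $a_{\xi j}=\beta4^js(u)$. The second term, with its sign, then has mean $-rJ\beta\mathbf 1\{v=u\}$ over the digits.

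For large $R$, with probability at least $1-\alpha$, we have $c_0(F(rv)-F(ru))\ge2\eps$ for all $v\ne u$. Since $\mu(2r)^{1+\delta}=\eps$, the normalized problem then satisfies (P), and $ru$ is its only $\eps$-optimal point. Lemmas~\ref{lm:test} and~\ref{lm:info} give $T\gtrsim(d+\nu)/\beta^2$, which is the claim.
\end{proof}

Because (E) implies (P), the upper bounds of Theorem~\ref{thm:P} hold under the hypotheses of \cite[Theorem~4.2]{HCH}. The next theorem describes what (E) adds.

\begin{thm}[Error bound on the empirical objectives]\label{thm:E}
Assume \textup{(E)}. Let $p=2$ in the Lipschitz class and $p=1$ in the smooth class.
\begin{enumerate}
\item[(a)] If $0\le\delta<1$, the minimizer of $\hat F_{11}$ minimizes $F$ almost surely. Hence $T^*\le2$.
\item[(b)] If $\delta\ge1$, then $\eps^{-\delta-p}\lesssim\sup_dT^*\lesssim\nu\,\eps^{-\delta-p}$.
\item[(c)] If $\delta=1$ and $d\ge2$, then $T^*\gtrsim\min\{d,1/\eps\}\,\eps^{-p}$.
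\item[(d)] If $\delta=1$ and $d\ge1$, then $T^*\gtrsim\nu\Lambda^2/\eps$ in the smooth class. This holds even if all empirical objectives are strongly convex.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
Let $\mathcal G$ be the set of $1$-Lipschitz functions with $(\mu,\delta)$-growth. It is closed in the separable space $C(\X)$. Let $\mathcal S_m$ be the support of the law of $\hat F_{1m}$. By (E), the average of any $n$ elements of $\mathcal S_m$ lies in $\mathcal G$. Hence $h_t=(1-t)h+th'$ lies in $\mathcal G$ for all $h,h'\in\mathcal S_m$ and $t\in[0,1]$. Let $x_t$ minimize $h_t$. Adding the growth inequalities for $h_s$ and $h_t$ gives
\[
2\mu\|x_s-x_t\|^{1+\delta}\le(h_t-h_s)(x_s)-(h_t-h_s)(x_t)\le2|s-t|\,\|x_s-x_t\| .
\]
Since $\delta<1$, this forces $\|x_s-x_t\|=o(|s-t|)$, so $x_t$ is constant. Thus all elements of $\mathcal S_m$ have the same minimizer $x^{(m)}$.

Given $\xi$, the function $g_\eta(\cdot,\xi)$ lies almost surely in the support of its conditional law. So $m$ further conditional samples all fall in any prescribed neighborhood of it with positive probability. It follows that $\hat F_{11}$ lies almost surely in the support of the conditional law of $\hat F_{1m}$ given $\xi$. For almost every $\xi$, that support is contained in $\mathcal S_m$. Hence $x^{(m)}=x^{(1)}$. This point minimizes every $F_m$, and so it minimizes their limit $F$.
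\end{proof}

\begin{proof}[Proof of the upper bound in (b)]
In our normalization, \cite[Theorem~4.2]{HCH} states that under (E) the minimizer $\hat x_{nm}$ of \eqref{eq:saa} satisfies
\[
\PP\big(F(\hat x_{nm})-\min F\ge t\big)\le t^{-1}\big((2/(\mu n))^{1/\delta}+2/\sqrt m\big),\qquad t>0,
\]
with $1/m$ in place of $2/\sqrt m$ in the smooth class. So $O(\eps^{-\delta-p})$ samples give an $\eps/2$-optimal point with probability at least $1/2$.

We boost the confidence by repetition and validation, as in \cite{SSSS}. Make $R=\lceil\log_2(2/\alpha)\rceil$ independent runs, and return the output at which a fresh copy of \eqref{eq:ml} is smallest. It suffices that this copy has error at most $\eps/4$ at each output with probability at least $1-\alpha/(2R)$. By Theorem~\ref{thm:general} for a one-point decision set, this takes $O((\Lambda+\nu)\Lambda^2/\eps^2)$ samples if $p=2$, and $O(\nu/\eps^2)$ if $p=1$. Both are $O(\nu\eps^{-\delta-p})$.
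\end{proof}

The lower bounds in (b), (c) and (d) are proved in Appendix~\ref{app:E}. For $\delta=1$ and fixed $\alpha$, Theorems~\ref{thm:P} and~\ref{thm:E} show that the complexity under (E) is $\min\{d,1/\eps\}\eps^{-p}$ up to a factor $\Lambda^{p+1}$, for every $d\ge2$. There is no gap when $d\ge1/\eps$. In the smooth class there is also no gap for fixed $d$, where the complexity is $\Theta(\Lambda^2/\eps)$.

\begin{remark}
The lower bounds do not depend on $\X$ being nonconvex. All our hard instances have $k\le3$. After normalization, extend each coordinate of $g$ to a bounded $1$-Lipschitz function on the unit ball, and use one more coordinate to add $3\operatorname{dist}(x,\X)$ to the objective. Every true or empirical objective $h$ then satisfies $h(x)\ge h(x')+\|x-x'\|$, where $x'$ is a point of $\X$ nearest to $x$. So the lower bounds also hold on the unit ball, provided that, where an error bound is assumed, $\mu$ is below a constant depending on $\delta$.
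\end{remark}

\section{CSO with Independent Random Variables}\label{sec:ind}

When $\xi$ and $\eta$ are independent, the modified SAA of \cite{HCH} shares the inner samples:
\begin{equation}\label{eq:ind}
G(x)=\frac1n\sum_{i=1}^nf_{\xi_i}\Big(\frac1m\sum_{j=1}^mg_{\eta_j}(x,\xi_i)\Big).
\end{equation}
It uses $n+m$ samples. The bound in \cite[Theorem~5.2]{HCH} is $\tilde O(d/\eps^2)$ even under quadratic growth.

\begin{thm}\label{thm:ind}
For problems in the smooth class with independent $\xi$ and $\eta$ that satisfy \textup{(P)} with $\delta>0$,
\[
T^*\asymp(d+\nu)\,\eps^{-2\delta/(1+\delta)} .
\]
The rate is attained by minimizing \eqref{eq:ind} with $n=m$.
\end{thm}
\begin{proof}
Let $n=m$ be a power of two. Then $\E G=F_m$, so $\E G-F$ is $C/\sqrt m$-Lipschitz by Lemma~\ref{lm:level}.

Changing one $\xi_i$ changes $G(x)-G(y)$ by at most $2\|x-y\|/m$. Changing one $\eta_j$ replaces each inner average $\bar g$ by $\bar g+e$, where $e$ is bounded by $2/m$ and is $2/m$-Lipschitz. We have
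\[
f_{\xi_i}(\bar g+e)-f_{\xi_i}(\bar g)=\int_0^1\nabla f_{\xi_i}(\bar g+te)^\top e\,dt .
\]
The right side is $4/m$-Lipschitz in $x$, because $\bar g+te$ is $1$-Lipschitz. By Lemma~\ref{lm:conc}(ii), Lemma~\ref{lm:local} applies with $b,b'\le C/\sqrt m$. This gives the upper bound.

For the lower bound, use \eqref{eq:classical} with $r=\frac12(\eps/\mu)^{1/(1+\delta)}$. That instance has constant $\eta$, and it satisfies (P) because $\mu(2r)^{1+\delta}=\eps$.
\end{proof}

Comparing Theorems~\ref{thm:P} and~\ref{thm:ind}, dependence between $\xi$ and $\eta$ costs exactly a factor $\Lambda^2$ in this setting.

\section{Conclusion}

We have determined the minimax sample complexity of Lipschitz and smooth CSO, with and without an error bound on the objective. Multilevel SAA attains these rates, so adaptive sampling can save only a constant factor in the worst case. The results concern samples only, and minimizing \eqref{eq:ml} may be computationally hard.

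Under the empirical condition (E), we have determined the dimension-free rate in $\eps$ for every $\delta$. We have not determined the remaining logarithmic factors for $\delta=1$ and $d<1/\eps$, the dependence on $d$ for $\delta>1$, or the exact dependence on $\alpha$ in Theorem~\ref{thm:E}(b).

\appendix

\section{Proof of Lemma~\ref{lm:info}}\label{app:info}

Outer samples have a known law, so we treat them as part of the algorithm's own randomness. We call each inner sample a query.

\paragraph{A more informative experiment.}
Put $t_j=16^j$ and
\[
v_{jt}=\tfrac14\min\{t/t_j,\ t_j/t\}^{1/4},\qquad t\ge1 .
\]
Since $t_j^{1/4}=2^j$, summing two geometric series gives $\sum_jv_{jt}\le1$ for every $t$. At the $t$th query of $\xi$, give the algorithm independent observations
\[
Y_{\xi jt}\sim\mathcal N(4^{-j}w_{\xi j},v_{jt}),\qquad j\in I .
\]
Their sum, plus an independent $\mathcal N(0,1-\sum_jv_{jt})$ variable, has the law \eqref{eq:prior}. By data processing, it suffices to prove the lemma for this experiment. We include all auxiliary randomness in its transcript.

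\paragraph{The likelihood ratio.}
Let $\tau_\xi$ be the total number of queries of $\xi$, and define
\[
S_{\xi j}=\sum_{t\le\tau_\xi}\frac{4^{-j}Y_{\xi jt}}{v_{jt}},\qquad Q_{\xi j}=\sum_{t\le\tau_\xi}\frac1{t_jv_{jt}} .
\]
As a function of the digits, the likelihood of a transcript is proportional to
\[
\prod_{\xi,j}\exp\big(w_{\xi j}S_{\xi j}-w_{\xi j}^2Q_{\xi j}/2\big).
\]
The digits are therefore independent given the transcript. We now drop the indices $\xi,j$ where possible. Under zero biases, the posterior mean of $\chi(w)$ is
\[
M=\frac{1-e^{-Q/2}\cosh S}{1+e^{-Q/2}\cosh S}=\tanh\Big(\frac Q4-\frac12\log\cosh S\Big),
\]
so that
\begin{equation}\label{eq:M}
|M|\le\min\{1,(Q+S^2)/4\}.
\end{equation}
The biased prior has density $\prod(1+a\chi(w))$ with respect to the unbiased one. Hence $dP_a/dP_0=\prod_{\xi,j}(1+a_{\xi j}M_{\xi j})$.

Under the biased prior, the posterior mean of $\chi(w)$ is
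\[
\frac{M+a}{1+aM}=a+(1-a^2)\frac M{1+aM}.
\]
Posterior means average to prior means, so $\E_0M=0$ and $\E_a[M/(1+aM)]=0$. For $|z|\le1/2$ we have $-\log(1+z)\le-z+z^2$ and $\log(1+z)\le z/(1+z)+2z^2$. Taking $z=aM$ gives
\begin{equation}\label{eq:D}
D(P_a,P_0)\le\beta^2\sum_{\xi,j}t_j\big(\E_0M_{\xi j}^2+2\E_aM_{\xi j}^2\big).
\end{equation}

\paragraph{One digit.}
Fix $\xi$ and $j$, and condition on all the digits. Let $S'$ and $Q'$ be the sums defining $S$ and $Q$, restricted to $t\le\tau':=\min\{\tau_\xi,t_j\}$. Then
\[
Q'=4t_j^{-3/4}\sum_{t\le\tau'}t^{-1/4}\le\tfrac{16}3(\tau'/t_j)^{3/4}\le\tfrac{16}3 .
\]
Write $S'=wQ'+W$. Let $W_s$ and $Q'_s$ be the running values of $W$ and $Q'$ after $s\le T$ steps of the algorithm. The increment $Q'_s-Q'_{s-1}$ is determined by the past. Given the past, $W_s-W_{s-1}$ is centered Gaussian with that variance. Expanding the powers shows that
\[
W_s^4-6W_s^2Q'_s+3(Q'_s)^2
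\]
is a martingale. Hence $\E W^4\le6\E[W^2Q']$, and the Cauchy--Schwarz inequality gives $\E W^4\le36\,\E[(Q')^2]$.

On the event $\tau_\xi\le t_j$ we have $(S,Q)=(S',Q')$. By \eqref{eq:M},
\[
\E M^2\le\PP(\tau_\xi>t_j)+C\,\E\big[(Q')^2+(Q')^4+W^4\big]\le C\,\E\min\{1,(\tau_\xi/t_j)^{3/2}\}.
\]
Averaging over the digits, this holds under both priors.

\paragraph{Summation.}
For every $\tau\ge0$,
\[
\sum_jt_j\min\{1,(\tau/t_j)^{3/2}\}=\sum_{t_j\le\tau}t_j+\tau\sum_{t_j>\tau}(\tau/t_j)^{1/2}\le3\tau .
\]
Substituting in \eqref{eq:D} and using $\sum_\xi\tau_\xi\le T$ proves the lemma. \qed

\section{Proof of the Lower Bounds in Theorem~\ref{thm:E}}\label{app:E}

\subsection{A Nonconvex Family with Uniform Quadratic Growth}

We need exponentially many competing solutions, while every empirical objective must have quadratic growth. We place the solutions on the legs of a star. An auxiliary variable $z$ measures how unbalanced the outer sample is, and raises the slopes of the legs so that at most one of them descends.

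For $z\in\R^N$, write $|z|=\|z\|/\sqrt N$ and $\bar z=N^{-1}\sum_iz_i$. Let
\[
\Omega=\{t\sigma:t\in[0,1],\ \sigma\in\mathcal C_N\}.
\]
For distinct codewords, $|t\sigma-t'\sigma'|\ge(t+t')/2$. Consequently,
\begin{equation}\label{eq:star}
\|\omega-\omega'\|_\infty\le2|\omega-\omega'|\qquad\text{for all }\omega,\omega'\in\Omega .
\end{equation}
For $1\le i\le N$ and $y\in[-1,1]$, define on $[0,1]^N\times\Omega$
\[
h_{i,y}(z,\omega)=|z|^2-2\bar z+2z_i+|\omega|^2+|\omega|\big(\bar z+\tfrac34\big)-y\omega_i .
\]

\begin{lm}\label{lm:gate}
Every convex combination $h$ of the functions $h_{i,y}$ has a minimizer $(z^*,\omega^*)$ such that
\[
h(z,\omega)-h(z^*,\omega^*)\ge\tfrac14\big(|z-z^*|^2+|\omega-\omega^*|^2\big).
\]
\end{lm}
\begin{proof}
Let $q_i$ be the total weight of index $i$, and put $e_i=1-Nq_i$. There is a vector $b$ with $|b_i|\le q_i$ such that
\[
h(z,t\sigma)=|z-e|^2-|e|^2+t^2+t\big(\bar z+\tfrac34-\sigma^\top b\big).
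\]
The projection of $e$ onto $[0,1]^N$ is $z^0$, where $z_i^0=\max\{e_i,0\}$. Its average $\bar z^0$ is the total variation distance between $q$ and the uniform distribution. Two distinct codewords agree on at most $3N/4$ coordinates, so
\[
(\sigma+\sigma')^\top b\le2\sum_{i:\sigma_i=\sigma_i'}q_i\le2\big(\tfrac34+\bar z^0\big).
\]
Let $\sigma^0$ maximize $\sigma^\top b$ over the code. Then every other codeword satisfies $\sigma^\top b\le\frac34+\bar z^0$.

The function $(z,t)\mapsto h(z,t\sigma^0)$ is quadratic. Its quadratic part is $|z|^2+t^2+t\bar z\ge\frac12(|z|^2+t^2)$. Let $(z^*,t^*)$ minimize it over $[0,1]^{N+1}$, and put $\omega^*=t^*\sigma^0$. First-order optimality gives
\begin{equation}\label{eq:leg}
h(z,t\sigma^0)-h(z^*,\omega^*)\ge\tfrac12\big(|z-z^*|^2+|t\sigma^0-\omega^*|^2\big).
\end{equation}
For $\sigma\ne\sigma^0$, the projection inequality gives
\[
h(z,t\sigma)-h(z^0,0)\ge|z-z^0|^2+t^2+t(\bar z-\bar z^0)\ge\tfrac12\big(|z-z^0|^2+|t\sigma|^2\big).
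\]
Add \eqref{eq:leg} at the point $(z^0,0)$, and use $|v|^2+|v'|^2\ge\frac12|v+v'|^2$.
\end{proof}

\subsection{Proof of the Lower Bounds in (b) and (c)}

\paragraph{The decision set.}
If $\delta=1$, let $\Gamma(z)=z$. If $\delta>1$, let $\Gamma(z)=\bigotimes_{i=1}^N(\cos z_i,\sin z_i)\in\R^{2^N}$. In the second case, $\|\Gamma(z)-\Gamma(z')\|^2=2-2\prod_i\cos(z_i-z_i')$. On the cube, this lies between $2-2\cos\|z-z'\|_\infty$ and $\min\{2,\|z-z'\|^2\}$. So in both cases
\begin{equation}\label{eq:Gamma}
\|z-z'\|_\infty\le2\|\Gamma(z)-\Gamma(z')\|,\qquad\|\Gamma(z)-\Gamma(z')\|^{1+\delta}\le CN|z-z'|^2 .
\end{equation}
Let $\lambda\in(0,1]$ be a small constant, to be chosen below. Put
\[
\gamma=128\eps/c_0,\qquad a=(\gamma/\lambda)^{p/2},\qquad\rho=\lambda a,
\]
and let $N$ be any integer with $1\le N\le\lambda\gamma^{-\delta}$. For small $\eps$ we have $\gamma\le\rho\le\sqrt{\lambda\gamma}$ and $a\le1/2$. Let $\X$ consist of the points
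\[
x=\big(\gamma\Gamma(z),\ \rho\omega/\sqrt N\big),\qquad(z,\omega)\in[0,1]^N\times\Omega .
\]
It lies in the unit ball for small $\eps$. By \eqref{eq:Gamma} and $\delta\ge1$,
\begin{equation}\label{eq:metric}
\|x-x'\|^{1+\delta}\le C\big(\gamma^{1+\delta}N|z-z'|^2+\rho^2|\omega-\omega'|^2\big)\le C\lambda\gamma\big(|z-z'|^2+|\omega-\omega'|^2\big),
\end{equation}
where $C$ depends only on $\delta$.

\paragraph{The functions.}
Let $\xi=i$ be uniform on $\{1,\dots,N\}$, and let $\eta\in\{\pm1\}$. Define
\[
g_\eta(x,i)=\big(\gamma h_{i,0}(z,\omega),\ \rho\omega_i,\ \eta\big),\qquad
f(y)=\kappa(y_1)-\frac\gamma\lambda\,\kappa\Big(\frac{y_2}a\Big)\sin\frac{\pi y_3}{2a}.
\]
The function $h_{i,0}$ is bounded, and is Lipschitz with respect to $\|z-z'\|_\infty+|\omega-\omega'|$, with absolute constants. By \eqref{eq:star}, \eqref{eq:Gamma} and $\gamma\le\rho$, the function $g$ is bounded and Lipschitz in $x$ with absolute constants. The factor $\gamma/\lambda$ equals $a$ if $p=2$, and $a^2$ if $p=1$. So $f$ and $\nabla f$ are bounded by absolute constants, and so is $\nabla^2f$ when $p=1$.

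For an inner average $\bar\eta$, the corresponding term of \eqref{eq:saa} is exactly $\gamma h_{i,y}$ with $y=\sin(\pi\bar\eta/(2a))$. By Lemma~\ref{lm:gate} and \eqref{eq:metric}, every normalized empirical objective has $(c_0/(4C\lambda),\delta)$-growth. Choose $\lambda$ so that $c_0/(4C\lambda)\ge\mu$. Then (E) holds for every realization of the samples.

\paragraph{Testing.}
Under hypothesis $u\in\mathcal C_N$, let $\E[\eta\,|\,i]=au_i$. Then
\[
F(x)/\gamma=|z|^2+t^2+t\big(\bar z+\tfrac34-\sigma^\top u/N\big),\qquad\omega=t\sigma .
\]
This is nonnegative if $\sigma\ne u$ or $t=0$. It equals $-1/64$ at $z=0$, $\omega=u/8$. The normalized minimum is therefore at most $-2\eps$, and an $\eps$-optimal point determines $u$.

Let $P_0$ correspond to $\E[\eta\,|\,i]=0$. The chain rule gives $D(P_u,P_0)\le Ca^2T$. By Lemma~\ref{lm:test},
\[
T\gtrsim N/a^2\asymp N\eps^{-p}.
\]
Taking $N=\lfloor\lambda\gamma^{-\delta}\rfloor$ proves the lower bound in (b). For $\delta=1$ the dimension is $2N$, so $N=\lfloor\min\{d/2,\lambda/\gamma\}\rfloor$ proves (c). \qed

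\subsection{Proof of (d)}

It suffices to treat $d=1$. Let $r=\sqrt\eps$, $\X=[-r,r]$ and $J=\lfloor\frac14\log_4(1/\eps)\rfloor$, and construct $\varphi$ and $\Phi$ as in \eqref{eq:phi}. Let $\xi$ be uniform on $\{1,\dots,R\}$, and put
\[
g_\eta(x,\xi)=(\sin\eta-x,\ Bx^2),\qquad f(y)=\Phi(y_1)+\kappa(y_2).
\]
For fixed $B$ and small $\eps$, the function $Bx^2$ is $1$-Lipschitz and bounded by $1$ on $\X$, so $c_0$ is absolute. Take $B=16+\mu/c_0$. Since $\varphi$ is $32$-Lipschitz, every normalized empirical objective is a convex function plus $\mu x^2$. So (E) holds with $\delta=1$.

Use \eqref{eq:prior} with the two hypotheses $a_{\xi j}=\pm\beta4^j$, $1\le j\le J$, where $\beta=2Ar/J$ and $A=B+2/c_0$. For small $\eps$, $\beta4^J\le1/2$. The objective is
\[
F(x)=F(0)-bx+Bx^2,\qquad b=\E_\xi\varphi(y(w_\xi)),
\]
and $b$ has mean $\pm2Ar$ over the digits. For large $R$ we have $\pm b\ge Ar$ with probability at least $1-\alpha$. In that case $c_0(F(\pm r)-F(0))\le-2\eps$, while $F(x)\ge F(0)$ whenever $\pm x\le0$. So the sign of an $\eps$-optimal point identifies the hypothesis. Lemmas~\ref{lm:test} and~\ref{lm:info} give $T\gtrsim\nu/\beta^2\asymp\nu\Lambda^2/\eps$. \qed

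\end{document}
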